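# Stable kinks in $SU(N)\times Z_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adjoint scalar field with $SU(N)\times Z_2$ symmetry, $N=2n+1$, allows $n+1$ classes of topological kinks, labeled by $q=0,\dots,n$. We show that for any potential only the class $q=n$ can be stable: a kink in class $q$ has at least $2(n+1-q)(n-q)$ negative modes. A lightest kink always exists and has $q=n$, as conjectured by Pogosian and Vachaspati. All non-topological kinks with $q\ge1$ are unstable, including one previously reported to be stable. For the quartic potential, with any odd $N\ge5$ and any couplings that give the required symmetry breaking, we prove that every topological class contains a solution and that the lightest kink is unique up to symmetries. For $N=5,7,9$ it is the only stable kink of any kind.

## I. Introduction

Topology can tell us that a field theory has a stable defect, but not which solution it is. When the vacuum manifold has continuous directions, several solutions may carry the same charge. Some may be saddle points of the energy and others local minima, and the answer would seem to depend on the details of the potential.

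We will study this problem for a scalar field $\Phi$ in the adjoint representation of $SU(N)$, with $N=2n+1$ and a $Z_2$ symmetry $\Phi\to-\Phi$. The vacuum breaks the symmetry to $H=S(U(n+1)\times U(n))$. In Ref. [1], Pogosian and Vachaspati sorted the possible kinks into $n+1$ topological and $n+1$ non-topological classes, each labeled by an integer $q$. They examined existence and stability for $N=5$ with a quartic potential, partly numerically, and conjectured that the lightest kink has $q=n$ for every potential.

An explicit, perturbatively stable $q=n$ kink is known at one ratio of the quartic couplings [2,3]. Vachaspati [4] later suggested that a suitably tuned potential could stabilize the $q=0$ kink, and asked whether a stable wall can have more symmetry inside than outside. Recently Guan and Cheng [5] proved that the explicit $N=5$ kink, at $h/\lambda=-3/20$, is a global minimum of the energy. They also treated one special coupling with a different breaking pattern, and left general couplings and larger $N$ open. Numerical work on two $SU(9)$ models [6] finds the heavier walls to be unstable.

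Can a kink with $q<n$ ever be stable? Does every class contain a solution? Is the lightest kink unique, and are there metastable ones? We will prove the following.

1. For any potential, a kink in class $q$ has at least $2(n+1-q)(n-q)$ negative modes if it is topological, and at least $2q^2$ if it is not.
2. For any potential, a lightest topological kink exists and has $q=n$. Every topological class with $q\neq1$ contains a solution.
3. For the quartic potential, for all odd $N\ge5$ and all allowed couplings, the class $q=1$ also contains a solution. The lightest kink is unique up to symmetries.
4. For the quartic potential with $N=5,7,9$, there is no other stable kink, topological or not.

No ansatz is assumed. In Sec. II we show that every kink is diagonal, and in Sec. III we count negative modes. Existence is the subject of Sec. IV. The quartic potential is treated in Secs. V and VI, and Sec. VII contains a summary and the cases that remain open.

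## II. Kink boundary conditions

The field is a traceless Hermitian matrix, with norm $|\Phi|^2={\rm Tr}\,\Phi^2$ and static energy

$$E[\Phi]=\int dx\,\big(|\Phi'|^2+V(\Phi)\big). \tag{1}$$

We will often use the matrices

$$\omega_k={\rm diag}\big((N-k){\bf 1}_k,\,-k{\bf 1}_{N-k}\big),\qquad k=1,\dots,N-1. \tag{2}$$

Units are chosen so that $\omega_{n+1}$ is a vacuum. Let $\mathcal M$ be its $SU(N)$ orbit. Then $-\mathcal M$ is the orbit of $\omega_n$. By "any potential" we mean a smooth, invariant $V\ge0$ that vanishes exactly on $\mathcal M\cup-\mathcal M$ and is bounded away from zero at large $|\Phi|$.

The energy density satisfies

$$|\Phi'|^2+V\ge2\sqrt V\,|\Phi'|, \tag{3}$$

so the field can make only finitely many excursions of a given size away from the vacua. Hence a configuration of finite energy is bounded and approaches $\mathcal M$ or $-\mathcal M$ at each end. It is topological if the two ends differ.

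A kink is a non-constant, finite-energy solution of

$$2\Phi''=\nabla V(\Phi). \tag{4}$$

Since $\Phi''$ is bounded and $\Phi'$ is square integrable, $\Phi'\to0$ at infinity. The quantities $|\Phi'|^2-V$ and $[\Phi,\Phi']$ are independent of $x$, the second because invariance gives $[\Phi,\nabla V]=0$. Therefore

$$|\Phi'|^2=V,\qquad[\Phi,\Phi']=0. \tag{5}$$

The commutator condition appears in Ref. [1], where a diagonal form of the solution was deduced under an extra assumption. That assumption is not needed. By invariance, $\nabla V$ is tangent to the space of matrices fixed by any subgroup of $SU(N)$, and in particular to the diagonal matrices. Choose a basis in which the commuting matrices $\Phi(0)$ and $\Phi'(0)$ are diagonal. Uniqueness for the initial value problem then gives

$$\Phi(x)={\rm diag}(\phi_1(x),\dots,\phi_N(x))\quad\text{for all }x. \tag{6}$$

There are finitely many diagonal vacua, so the limits $\Phi_\pm=\Phi(\pm\infty)$ exist. Up to a permutation and an overall sign, they take the form found in Ref. [1]:

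$$\begin{aligned}\Phi_-&={\rm diag}\big(n{\bf 1}_{n+1-q},\ n{\bf 1}_q,\ -(n+1){\bf 1}_q,\ -(n+1){\bf 1}_{n-q}\big),\\ \Phi_+&=\epsilon\,{\rm diag}\big(n{\bf 1}_{n+1-q},\ -(n+1){\bf 1}_q,\ n{\bf 1}_q,\ -(n+1){\bf 1}_{n-q}\big).\end{aligned}\tag{7}$$

Here $0\le q\le n$, and $\epsilon=-1$ for topological kinks and $+1$ otherwise. We number the four blocks from left to right.

## III. Kink stability

The number of negative modes of a kink is the largest dimension of a space of compactly supported perturbations on which the second variation of $E$ is negative. We call the kink stable if this number is zero. Every local minimum of $E$ is stable in this sense.

The Hessian $V''(\Phi)$ at a diagonal matrix commutes with the diagonal subgroup of $SU(N)$. It therefore does not mix an off-diagonal entry $(i,j)$, $i<j$, with any other entry, and it acts on that entry as multiplication by a real number, $2U_{ij}(x)$. The real and imaginary parts $f$ of the entry each contribute a positive multiple of

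$$Q_{ij}[f]=\int dx\,\big(f'^2+U_{ij}f^2\big) \tag{8}$$

to the second variation.

We can learn enough about $U_{ij}$ without knowing $V$. Invariance implies $V''(\Phi)[T,\Phi]=[T,\nabla V(\Phi)]$ for every anti-Hermitian generator $T$. Taking the $(i,j)$ entry and using eq. (4), we find

$$w_{ij}''=U_{ij}\,w_{ij},\qquad w_{ij}\equiv\phi_i-\phi_j. \tag{9}$$

So each difference of eigenvalues is a bounded zero mode. Either it vanishes identically or all its zeros are simple.

In Appendix A we prove that, when $w_{ij}\not\equiv0$, the number of negative modes of $Q_{ij}$ equals the number of zeros of $w_{ij}$. This is Sturm's oscillation argument, applied to a zero mode that need not be normalizable. Related counts are known for multi-field kinks [7] and for geodesics in symmetric spaces [8], and the nodeless case was used in Ref. [3]. Thus *every crossing of two eigenvalues produces two negative modes.*

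The boundary conditions (7) force such crossings. For $\epsilon=-1$, take $i$ in block 1 and $j$ in block 4. Then $w_{ij}$ goes from $N$ to $-N$. For $\epsilon=+1$ the same happens with $i$ in block 2 and $j$ in block 3. Hence

$$\text{number of negative modes}\ \ge\ \begin{cases}2(n+1-q)(n-q),&\epsilon=-1,\\ 2q^2,&\epsilon=+1.\end{cases}\tag{10}$$

This is statement 1. No tuning of the potential can stabilize a topological kink with $q<n$.

For $N=5$, eq. (10) gives 12 and 4 negative modes for the topological kinks with $q=0,1$, and 8 for the non-topological kink with $q=2$. These are the instabilities identified in Ref. [1]. It also gives 2 for the non-topological $q=1$ kink, which was reported there to be locally stable. The fluctuation potential in that case is $F_+''/F_+$ in the notation of Ref. [1], and the check described there concerns its sign at $x=0$. However, $F_+$ has a node, so there is a negative mode whatever that sign may be.

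In a stable kink no eigenvalues cross. After a constant permutation we have $\phi_1\ge\dots\ge\phi_N$, or

$$\Phi=\sum_k\gamma_k(x)\,\omega_k,\qquad\gamma_k=(\phi_k-\phi_{k+1})/N, \tag{11}$$

where *each $\gamma_k$ is either identically zero or everywhere positive*. We call such a kink ordered. Its limits are $\omega_n$ or $\omega_{n+1}$.

The subgroup of $SU(N)$ that fixes $\Phi(x)$ is then the same at every $x$, and is contained in the unbroken groups on both sides. So a stable wall never has more of the $SU(N)$ symmetry inside than outside. This answers the question of Ref. [4].

## IV. Kink classes

We now construct solutions by minimizing the energy, a standard approach for connecting orbits [9]. By eq. (3), a sequence of bounded energy is uniformly bounded, and it is equicontinuous because $\int|\Phi'|^2$ is bounded. A subsequence therefore converges uniformly on finite intervals, and the energy on any interval cannot increase in the limit. Also, a configuration may be cut at a point close to a vacuum and joined linearly to that vacuum, at a cost that vanishes with the distance.

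Let $E_*$ be the infimum of $E$ over topological configurations, and take a minimizing sequence running from $\mathcal M$ to $-\mathcal M$. Fix $\rho$ smaller than a third of the distance between the two orbits. Translate each member so that $x=0$ is the last point at which its distance from $\mathcal M$ is $\rho$. The limit then approaches $-\mathcal M$ as $x\to+\infty$. By eq. (3), every member has energy at least some fixed $c_0>0$ on $x>0$.

Suppose the limit also approached $-\mathcal M$ as $x\to-\infty$. We could cut late members of the sequence at a large negative $x$, keep the left part, and join it to $-\mathcal M$. This would give topological configurations of energy at most $E_*-c_0+o(1)$, which is impossible. So the limit is topological and attains $E_*$.

A minimizer is stable, and eq. (10) forces $q=n$. Topological kinks with $q<n$ are unstable and so are strictly heavier. This proves the conjecture of Ref. [1].

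For $q<n$, let $\mathcal D_q$ be the space of traceless matrices

$${\rm diag}\big(a{\bf 1}_{n+1-q},\,b{\bf 1}_q,\,c{\bf 1}_q,\,d{\bf 1}_{n-q}\big), \tag{12}$$

to which $\nabla V$ is tangent. The symmetry $\sigma:(a,b,c,d)\mapsto-(a,c,b,d)$ is a reflection of $\mathcal D_q$. It fixes the line $L=\{(0,t,-t,0)\}$, which shrinks to a point when $q=0$.

Minimize the energy $E_+$ on the half line $x\ge0$ over paths in $\mathcal D_q$ with $\Phi(0)\in L$. A minimizer exists, solves eq. (4), and obeys the natural boundary condition $\Phi'(0)\perp L$. Setting $\Phi(-x)=\sigma\Phi(x)$ therefore extends it to a topological kink on the whole line. For $q=0$ we are done.

For $1\le q\le n-1$, the $(n+1)$-dimensional eigenspace of $\Phi_+$ is a union of blocks. If $b\ne c$ at infinity, counting dimensions shows that it consists of blocks 1 and 2 or of blocks 1 and 3. The reflection $\sigma$ exchanges these choices, so the kink is in class $q$.

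If $b=c$ at infinity, the same count leaves three possibilities:

- blocks 1 and 4, with $n=2q$;
- blocks 2 and 3, with $n=2q-1$;
- blocks 2, 3 and 4, with $q=1$.

In the first two cases there is a third block of size $q$. Its entry $e$ vanishes at $x=0$ and differs from $b$ and $c$ at infinity. Permute these three entries at each $x$ so that $b\ge e\ge c$. This preserves the energy and the condition $\Phi(0)\in L$, and it gives a minimizer with $b>c$ at infinity. Only $q=1$ is left, and statement 2 is proved.

For a general potential, the lightest kink need not fit the ansatz of Ref. [1], which is invariant under $K_n=S(U(n)\times U(1)\times U(n))$. To see this, let $\mathcal S$ be the closed set of matrices that have a repeated eigenvalue and whose middle eigenvalue is zero. Choose a trial path from $\omega_{n+1}$ to $\omega_n$ that has distinct eigenvalues between its endpoints, and so avoids $\mathcal S$. Add $\Lambda\chi$ to $V$, where $\chi\ge0$ is smooth and invariant, vanishes on the trial path, and equals 1 within a fixed distance of $\mathcal S$.

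For large $\Lambda$, eq. (3) prevents a minimizer from meeting $\mathcal S$. Its middle eigenvalue must vanish somewhere, so all its eigenvalues are distinct at that point, and by eq. (11) everywhere. Its symmetry is only $U(1)^{N-1}$. Any sharper description of the lightest kink must therefore use the form of $V$.

## V. The lightest kink for a quartic potential

Now let $N\ge5$ and

$$V=-m^2\,{\rm Tr}\,\Phi^2+h({\rm Tr}\,\Phi^2)^2+\lambda\,{\rm Tr}\,\Phi^4+V_0. \tag{13}$$

We need the following result of Li [10]. For traceless Hermitian $\Phi$,

$${\rm Tr}\,\Phi^4\ge c_N|\Phi|^4,\qquad c_N=\frac{N^2+3}{N(N^2-1)}, \tag{14}$$

with equality only for real multiples of matrices in $\mathcal M$. The allowed couplings are $m^2>0$, $\lambda>0$ and $\lambda'\equiv h+c_N\lambda>0$.

Writing $\Phi=r\Omega$ with $|\Omega|=1$, we have

$$V=V_r(r)+r^4P(\Omega),\qquad V_r=\lambda'(r^2-r_0^2)^2,\qquad P=\lambda({\rm Tr}\,\Omega^4-c_N)\ge0. \tag{15}$$

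In our units $r_0^2=m^2/2\lambda'=Nn(n+1)$. The existence of the $q=1$ kink for this potential is proved in Appendix B.

We first show that every minimizer has the form

$$\Phi=u(x)\,{\bf M}_++v(x)\,{\bf M}_-, \tag{16}$$

where

$${\bf M}_+=\frac{\omega_n+\omega_{n+1}}2=\frac N2{\rm diag}({\bf 1}_n,0,-{\bf 1}_n),\qquad{\bf M}_-=\frac{\omega_n-\omega_{n+1}}2=\frac12{\rm diag}({\bf 1}_n,-2n,{\bf 1}_n).$$

As in Ref. [5], we will bound the potential from below by its value on a simpler configuration. Here the comparison is with a plane instead of a line segment, and this lets it work for all couplings.

A minimizer is ordered, and we orient it to run from $\omega_{n+1}$ to $\omega_n$. Write

$$\Phi=Z+v{\bf M}_-,\qquad v=-\phi_{n+1}/n,\qquad u\equiv|Z|/|{\bf M}_+|. \tag{17}$$

The matrix $Z$ is traceless, has vanishing middle entry, and is orthogonal to ${\bf M}_-$. It is nonzero because $\phi_n>\phi_{n+2}$, and it tends to ${\bf M}_+$ at both ends.

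The ordering implies $|v|\le u$. Indeed, if $v\le0$, each of the first $n$ entries of $Z$ is at least $N|v|/2$. The last $n$ entries have the opposite sum, so the Cauchy–Schwarz inequality gives $|Z|^2\ge2n(Nv/2)^2=v^2|{\bf M}_+|^2$. If $v\ge0$, the roles of the two sets of entries are exchanged.

For any real $s$, the matrices $Z+s{\bf M}_-$ and $u{\bf M}_++s{\bf M}_-$ have the same norm. Expanding the fourth powers gives

$${\rm Tr}(Z+s{\bf M}_-)^4-{\rm Tr}(u{\bf M}_++s{\bf M}_-)^4=2s\,{\rm Tr}Z^3+{\rm Tr}Z^4-u^4\,{\rm Tr}{\bf M}_+^4. \tag{18}$$

At $s=\pm u$ the second matrix is $u\omega_n$ or $u\omega_{n+1}$, so eq. (14) shows that the left side is non-negative. The right side is affine in $s$, and hence it is non-negative at $s=v$ as well. Including the gradient energy, with $\hat Z=Z/|Z|$, we get

$$E[\Phi]\ge E[u{\bf M}_++v{\bf M}_-]+\int dx\,|Z|^2|\hat Z'|^2. \tag{19}$$

The configuration on the right is topological. Since $\Phi$ is a minimizer, $\hat Z$ must be constant, and eq. (16) follows.

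Next we need a bound of Modica's type [11], valid for every ordered kink. Such a kink never vanishes, and its radial equation is $r''=r|\Omega'|^2+\frac12\,dV_r/dr+2r^3P$. The quantity $e_r=r'^2-V_r$ therefore obeys

$$e_r'=2r'\big(r|\Omega'|^2+2r^3P\big). \tag{20}$$

Suppose $e_r(x_0)>0$. Reversing $x$ if necessary, we may assume $r'(x_0)>0$. As long as $r'$ stays positive, $e_r$ cannot decrease, so $r'^2\ge e_r(x_0)$. Thus $r'$ stays bounded away from zero for all $x>x_0$, contradicting the boundedness of $r$. Hence $e_r\le0$, and eq. (5) gives

$$|\Omega'|^2\ge r^2P(\Omega). \tag{21}$$

Consider any ordered kink with exactly two nonzero $\gamma_k$. It has three distinct eigenvalues, so $P>0$. By eq. (21), $\Omega$ moves along an arc of a great circle without ever stopping. Its two ends are then different, and must be $\omega_{n+1}$ and $\omega_n$. So the kink has the form (16), with $u>|v|$ and $v/u$ strictly monotonic. In particular, $v$ has exactly one zero, which is simple. We place it at $x=0$ and orient the kink so that $v(\pm\infty)=\pm1$.

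It remains to show that there is only one such solution. Inserting eq. (16) in the energy gives

$$E=\frac{nN}2\int dx\,\big[Nu'^2+v'^2+W(u^2,v^2)\big], \tag{22}$$

$$W(X,Y)=\alpha(NX+Y-N-1)^2+\beta(X-Y)^2, \tag{23}$$

with $\alpha=nN\lambda'/2>0$ and $\beta=\lambda N^2(N-3)/[4(N+1)]>0$. The field equations are $Nu''=u\,\partial_XW$ and $v''=v\,\partial_YW$.

The function $W$ is strictly convex in the squares of the fields, so we can adapt an argument of Brezis and Oswald [12]. Given two solutions, let $\Delta X=u_1^2-u_2^2$, $\Delta Y=v_1^2-v_2^2$, and

$$G=N\,\Delta X\Big(\frac{u_1'}{u_1}-\frac{u_2'}{u_2}\Big)+\Delta Y\Big(\frac{v_1'}{v_1}-\frac{v_2'}{v_2}\Big). \tag{24}$$

This vanishes at $\pm\infty$. It is continuous at $x=0$, where its second term is $O(x)$. For $x\ne0$ the field equations give

$$\begin{aligned}G'={}&N(u_1^2+u_2^2)\Big(\frac{u_1'}{u_1}-\frac{u_2'}{u_2}\Big)^2+(v_1^2+v_2^2)\Big(\frac{v_1'}{v_1}-\frac{v_2'}{v_2}\Big)^2\\&+2\alpha(N\Delta X+\Delta Y)^2+2\beta(\Delta X-\Delta Y)^2.\end{aligned}\tag{25}$$

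So $G$ is non-decreasing and must vanish identically. Then $\Delta X=\Delta Y=0$, and the two solutions coincide.

We conclude that the lightest kink, which we call $\Phi_*$, is unique up to translation, reflection and $SU(N)$ rotation. Applying uniqueness to $(u(-x),-v(-x))$ shows that $u$ is even and $v$ is odd. At fixed position and fixed $\Phi_-$, the space of lightest kinks is exactly $H/K_n=\mathbb{CP}^n$. Together with Appendix B, this proves statement 3.

As a check, take $h/\lambda=-3/[N(N-1)]$. Then $\beta=N\alpha$ and the two fields decouple. The solution is $u=1$, $v=\tanh(mx/\sqrt2)$, with

$$E_*=\frac{2\sqrt2}3\,\frac{m^3}\lambda\,\frac{N-1}{N-3}. \tag{26}$$

This is the kink of Ref. [3], which is therefore globally stable for every odd $N\ge5$. The case $N=5$ is the result of Ref. [5].

## VI. Stable kinks for $N=5,7,9$

We now ask whether the quartic model has other stable kinks. Any such kink is ordered. Let $k_1<\dots<k_\ell$ be the indices of its nonzero $\gamma_k$. At least one of them is $n$ or $n+1$, because of the boundary conditions.

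If $\ell=1$, then $\Omega$ is constant, $P=0$ and $r'^2=V_r$. Since $r\to r_0$ at both ends, a non-constant $r$ would have an extremum with $r\ne r_0$, where this equation fails. If $\ell=2$, Sec. V shows that the kink is $\Phi_*$. So suppose that $\ell\ge3$.

All the eigenvalues obey the same equation,

$$\phi_i''=2\lambda\phi_i^3-(m^2-2h|\Phi|^2)\phi_i-\frac{2\lambda}N{\rm Tr}\,\Phi^3. \tag{27}$$

For any three of them, $a$, $b$ and $c$, it follows that

$$\big[(a-b)'(b-c)-(a-b)(b-c)'\big]'=2\lambda(a-b)(b-c)(a-c)(a+b+c). \tag{28}$$

The bracket on the left vanishes at both ends. Hence, if $a>b>c$, the sum $a+b+c$ cannot be positive everywhere.

Choose $a=\phi_{k_1}$, $b=\phi_{k_2}$ and $c=\phi_{k_2+1}$. By eq. (11),

$$a+b+c=(N-3k_1)\gamma_{k_1}+(2N-3k_2)\gamma_{k_2}+3\sum_{j\ge3}(N-k_j)\gamma_{k_j}. \tag{29}$$

If $k_1\le N/3$, then $k_1<n$, and so $k_2\le n+1\le2N/3$. The right side of eq. (29) is then positive everywhere, which is impossible. Thus $k_1>N/3$. The same argument applied to $-\Phi$, which replaces $k$ by $N-k$, gives

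$$N/3<k_1<\dots<k_\ell<2N/3. \tag{30}$$

For $N=5,7,9$ the only integers in this range are $n$ and $n+1$, so $\ell\ge3$ cannot occur. This proves statement 4. For larger $N$, eq. (30) shows that the largest and the smallest eigenvalue of any stable kink each have multiplicity greater than $N/3$.

## VII. Conclusions

The stability of kinks in $SU(N)\times Z_2$ is largely fixed by symmetry. Each difference of eigenvalues is a zero mode, and each crossing of eigenvalues produces an instability. Of the $(N+1)/2$ topological classes, only $q=n$ can be stable, whatever the potential, and it always contains the lightest kink. The non-topological classes with $q\ge1$ are always unstable.

For the quartic potential all $(N+1)/2$ topological classes are realized, and the lightest kink is unique at every allowed coupling. In the $SU(5)$, $SU(7)$ and $SU(9)$ models it is the only stable kink.

Two cases are not settled here. For non-quartic potentials with $N\ge5$, we have not shown that the $q=1$ class contains a solution, although any such solution is unstable. For the quartic potential with $N\ge11$, we have not excluded heavier, locally stable kinks. These would have to satisfy eq. (30), and be either topological with $q=n$ or non-topological with $q=0$.

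## Appendix A: Proof that zeros count negative modes

Let $w\not\equiv0$ be a bounded solution of $w''=Uw$, and let $Q$ be the form (8). We write $Q(f,g)$ for the associated bilinear form.

Suppose $w$ has exactly $k$ zeros. If a smooth, compactly supported $f$ vanishes at all of them, integration by parts gives

$$Q[f]=\int dx\,\Big(f'-\frac{w'}wf\Big)^2\ge0. \tag{A1}$$

These functions form a subspace of codimension $k$, so there are at most $k$ negative modes.

Conversely, take any $k$ zeros $z_1,\dots,z_k$. Choose compactly supported functions $f_i$ with $f_i(z_j)=\delta_{ij}$. For large $R$, let $\chi_R$ rise linearly from 0 at $x=-2R$ to 1 at $x=-R$, and be constant outside this interval. Define $g_i=\chi_Rw$ for $x<z_i$ and $g_i=0$ for $x\ge z_i$. Integration by parts gives

$$Q(g_i,g_j)=\int dx\,\chi_R'^2w^2=O(1/R),\qquad Q(g_i,f_j)=w'(z_i)\,\delta_{ij}. \tag{A2}$$

As $R\to\infty$, the matrix of $Q$ on these $2k$ functions tends to

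$$\begin{pmatrix}0&D\\D&C\end{pmatrix},\qquad D={\rm diag}\big(w'(z_i)\big),\quad C_{ij}=Q(f_i,f_j). \tag{A3}$$

The zeros are simple, so $D$ is invertible. The matrix (A3) is thus nonsingular, and its quadratic form vanishes on a subspace of dimension $k$. It must have $k$ positive and $k$ negative eigenvalues. The same is true at large finite $R$, so there are at least $k$ negative modes.

## Appendix B: Proof that the $q=1$ kink exists for the quartic potential

By Sec. IV, it is enough to show that the infimum $E_1$ of $E_+$, over paths in $\mathcal D_1$ from $L$ to $\omega_{n+1}$, is attained. The danger is that a minimizing sequence stops at the vacuum $\omega_n$ on the way. We will show that the two pieces of such a broken path attract each other.

Introduce orthogonal coordinates on $\mathcal D_1$ by

$$\Phi=\mu\,\omega_n+{\rm diag}\big(0_n,\ (n-1)s+t,\ (n-1)s-t,\ -2s{\bf 1}_{n-1}\big). \tag{B1}$$

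The line $L$ is the $t$ axis. The potential is even in each coordinate, except for the term

$$-8\lambda n(n-1)\,\mu s\,\big[3t^2+(n-3)(n+1)s^2\big]. \tag{B2}$$

For $n\ge3$, replacing $\mu,s,t$ by their absolute values does not increase the energy. For $n=2$ the same holds after we permute the last three entries into the order $b\ge d\ge c$, which gives $t\ge3|s|$.

These operations preserve $L$ and fix $\omega_{n+1}$, whose coordinates are

$$(\mu,s,t)=\Big(\frac n{n+1},\ \frac N{2n+2},\ \frac N2\Big). \tag{B3}$$

So we may take a minimizing sequence in the octant $\mu,s,t\ge0$. By the list in Sec. IV, the only vacua in this octant are $\omega_n$ and $\omega_{n+1}$.

Let $\Psi$ be the limit of the sequence. If $\Psi\to\omega_{n+1}$, we are done. Suppose instead that $\Psi\to\omega_n$. Cutting the members of the sequence near $\omega_n$ leaves a topological piece on the right, so

$$E_1\ge E_+[\Psi]+E_*. \tag{B4}$$

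The kink $\Phi_*$, now oriented from $\omega_n$ to $\omega_{n+1}$, lies in $\mathcal D_1$. Any path from $L$ to $\omega_n$ can be followed by it, at an extra cost arbitrarily close to $E_*$. By eq. (B4), $\Psi$ therefore minimizes $E_+$ among paths from $L$ to $\omega_n$, and it solves eq. (4).

Also $\Psi(0)\ne0$. Otherwise $|\Psi|\,\omega_{n+1}/r_0$ would be a path from $L$ to $\omega_{n+1}$ with energy at most $E_+[\Psi]<E_1$. Thus $t(0)>0$. Since $t\ge0$ solves the linear equation (9), it is positive for all $x\ge0$.

Split the energy density into a radial part $r'^2+V_r$ and an angular part $r^2|\Omega'|^2+r^4P$. Let $y\in\mathbb R^2$ be normal coordinates on the unit sphere of $\mathcal D_1$, centered at $\omega_n/r_0$. Near $\omega_n$ the angular part is

$$r_0^2\big(|y'|^2+\kappa^2|y|^2\big)\big(1+o(1)\big). \tag{B5}$$

The mass term is isotropic because the $(s,t)$ plane lies in the adjoint representation of the unbroken $SU(n+1)$. We have $\kappa>0$ because $\beta>0$ in eq. (23).

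The vector $y_\Psi$ lies in the quadrant $s,t\ge0$. By eq. (B3), the vector $y_*$ of $\Phi_*$ points in a fixed direction strictly inside this quadrant. The angle between them is therefore at most some fixed $\vartheta\in(0,\pi/2)$. Define $\tau>0$ by $\cosh\kappa\tau=1/\cos\vartheta$.

For small $\delta$, let $x_1$ be the last point at which $|y_\Psi|=\delta$. Since $t>0$ everywhere, $x_1\to\infty$ as $\delta\to0$. Translate $\Phi_*$ so that $|y_*|=\delta$ at $x_2=x_1+\tau$.

Now build a path from $L$ to $\omega_{n+1}$ with radius $\min(|\Psi|,|\Phi_*|)$. Its direction is that of $\Psi$ for $x\le x_1$ and that of $\Phi_*$ for $x\ge x_2$. In between, we interpolate with the solution of $y''=\kappa^2y$.

The radial energy of this path is at most the sum of the radial energies of $\Psi$ and $\Phi_*$. Lowering the radius does not increase the angular energy of the two pieces we have kept. Up to a factor $1+o(1)$, the angular energy of the interpolation is at most

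$$2r_0^2\kappa\delta^2\,\frac{\cosh\kappa\tau-\cos\vartheta}{\sinh\kappa\tau}=2r_0^2\kappa\delta^2\sin\vartheta. \tag{B6}$$

On the other hand, $|y'|^2+\kappa^2|y|^2\ge2\kappa|y||y'|$ shows that each of the two discarded tails had angular energy at least $r_0^2\kappa\delta^2(1-o(1))$. Since $\sin\vartheta<1$, the new path has energy below $E_+[\Psi]+E_*$ for small $\delta$. This contradicts eq. (B4), so $E_1$ is attained.
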